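\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\newcommand{\id}{\mathrm{id}}
\newcommand{\too}{\longrightarrow}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\bbK}{\mathbb K}
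\newcommand{\bbZ}{\mathbb Z}
\newcommand{\uk}{\underline{k}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\Dg}{\mathsf{Dg}}
\newcommand{\Spt}{\mathsf{Spt}}
\newcommand{\perf}{\mathsf{perf}}
\newcommand{\dgcat}{\mathsf{dgcat}}
\newcommand{\HO}{\mathsf{HO}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\RHom}{\mathbb R\mathsf{Hom}}
\newcommand{\RNat}{\mathbb R\mathsf{Nat}}
\newcommand{\Mloc}{\mathrm{Mot}^{\mathsf{loc}}_{\mathsf{dg}}}
\newcommand{\Uloc}{\mathcal U^{\mathsf{loc}}_{\mathsf{dg}}}

\title[Co-representability via retracts]{Co-representability of non-connective $K$-theory via retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we give a short proof of the theorem of Cisinski and Tabuada that non-connective $K$-theory of dg categories is co-represented by the base ring in the localizing motivator. The proof consists of one retract argument, applied twice, and two connectivity estimates. It uses neither the additive motivator nor a change of cardinal, and it computes no local replacement. The same estimates give Chern characters with values in localizing invariants that need not preserve filtered colimits.
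\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Dg categories}
Fix a commutative ring $k$. A \emph{dg category} over $k$ is a category whose morphisms form complexes of $k$-modules and whose composition maps are chain maps; \cite{Keller} is a survey. The simplest example is $\uk$, which has one object, with endomorphism ring $k$. The invariants studied below depend on a dg category only through its perfect modules. In other words, they invert derived Morita equivalences.

\subsection*{Localizing invariants}
Such an invariant, with values in a stable homotopy theory, is \emph{localizing} if it vanishes on $0$ and turns exact sequences of dg categories into distinguished triangles. It is \emph{finitary} if it preserves filtered homotopy colimits. Schlichting's non-connective $K$-theory $\bbK$ has both properties \cite{Schlichting}. Tabuada \cite{Tabuada} constructed the universal invariant with both properties,
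$$\Uloc:\HO(\dgcat)\too\Mloc\,.$$
Its target, the \emph{localizing motivator}, is given by generators and relations, which makes its spectra of morphisms hard to compute. Our purpose is to reprove the basic computation, the main result of \cite{CT}.

\begin{theorem*}[Cisinski--Tabuada; see Thm.~\ref{thm:main}]
The object $\Uloc(\uk)$ is compact, and there is an equivalence of spectra
$$\RHom\big(\Uloc(\uk),\,\Uloc(\cA)\big)\simeq\bbK(\cA)\,,$$
natural in the small dg category $\cA$.
\end{theorem*}

The proof in \cite{CT} starts from the analogous theorem for connective $K$-theory and the additive motivator \cite{Tabuada}. It then identifies a localization functor with Schlichting's delooping. As that delooping is not finitary, the argument passes through three auxiliary motivators attached to an uncountable cardinal, and returns to $\aleph_0$ at the end. Blumberg, Gepner and Tabuada \cite[Thm.~9.8]{BGT} follow this plan for stable $\infty$-categories, and Hoyois, Scherotzke and Sibilla \cite[Thm.~5.25]{HSS} deduce the linear case from their result. Additive co-representability followed by delooping is also the plan of the recent variant in \cite{LLS}. By a different route, Ramzi, Sosnilo and Winges \cite{RSW} recover the theorem from their description of motives as a Dwyer--Kan localization. That description rests on a cofibration category structure, an exhaustion by suitable cardinals, and Grayson's construction. Efimov \cite{Efimov} computes much more general spectra of morphisms, by much deeper methods.

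The proof given here uses none of these results. Apart from the construction of $\Mloc$ and standard homotopy theory, it has two inputs. One is Waldhausen's theorem that the iterated $S_\bullet$-construction is an $\Omega$-spectrum from the first term on. The other is Schlichting's theorem that $\bbK$ is a finitary localizing invariant with the usual $K$-theory space. Both predate the motivator. Any proof must use or reprove that $\bbK$ is finitary and localizing, since the theorem above implies it.

\subsection*{Applications}
In \cite{CT}, co-representability is used to classify the maps from $\bbK$ to a finitary localizing invariant. Our estimates give this classification directly, and without finitarity.

\begin{theorem*}[see Thm.~\ref{thm:chern}]
For every localizing invariant $E$ with values in spectra, the spectrum of natural transformations from $\bbK$ to $E$ is $E(\uk)$.
\end{theorem*}

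We do not claim this statement as new; for stable $\infty$-categories, compare \cite{BGT} and \cite{Nine}.

\subsection*{Strategy of the proof}
The motivator consists of the local objects in a category $\cP$ of presheaves of spectra on dg categories. Every finitary functor $G$ with $G(0)=0$ extends to a colimit preserving functor $G_!$ on $\cP$. On local objects, $\RHom(\Uloc(\uk),-)$ is evaluation at $\uk$. This is the extension of $\Sigma^\infty\iota$, where $\iota\cA$ is the space of perfect $\cA$-modules. Let $K$ be connective $K$-theory, and let $G^+$ and $G^-$ be the cones of the two maps
$$\Sigma^\infty\iota\too K\too\bbK\,.$$
The theorem amounts to saying that $G^+_!$ and $G^-_!$ vanish on local objects.

If $X$ is local, any local equivalence $X\to RX$ has a retraction. So $G_!$ vanishes on local objects as soon as there is a natural local equivalence $\id\to R$ with $G_!R=0$. When $R$ preserves colimits, both conditions can be checked on generators. \emph{We never need $RX$ to be local}, and this is what removes the auxiliary motivators and cardinals. It remains to find $R$. The $S_\bullet$-construction pushes the homotopy groups of $G^+$ towards $+\infty$, and completion under countable sums pushes those of $G^-$ towards $-\infty$. In both cases the limit is zero whatever the transition maps are, so we need not identify these maps.

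The two constructions are classical. The first is Waldhausen's \cite{Waldhausen}, and its iteration is used to force additivity in \cite{Barwick}. The second is Schlichting's form of Karoubi's suspension; it is iterated in \cite{CT,BGT}, and a version of it gives the localizing approximations of \cite{Nine}. The retraction is a standard property of Bousfield localizations, and the resulting criterion resembles Grothendieck's effaceability criterion for $\delta$-functors \cite{Tohoku}. Our contribution is to apply this criterion to the two cones.

Section~\ref{sec:prelim} states the results we quote. Section~\ref{sec:envelopes} proves the vanishing criterion, and Section~\ref{sec:K} proves the two estimates and the main theorem. Section~\ref{sec:chern} contains the application. Appendix~\ref{app} translates our language into that of derivators, in which \cite{Tabuada} and \cite{CT} are written.

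\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We work with $\infty$-categories \cite{HTT,HA}, so all limits and colimits are homotopical. We write $\Spt$ for spectra, $\Map$ for mapping spaces, $\RHom$ for mapping spectra, and $|X_\bullet|$ for the colimit of a simplicial or multisimplicial object. A spectrum is \emph{$n$-connective} if its homotopy groups vanish in degrees $<n$. The letters $\cD$ and $\cD'$ denote presentable stable $\infty$-categories.

\subsection{Dg categories}
Let $\Dg$ be the $\infty$-category obtained from small dg categories over $k$ by inverting the derived Morita equivalences. We identify $\cA$ with $\perf(\cA)$, and thereby $\Dg$ with the $\infty$-category of small, idempotent complete, $k$-linear stable $\infty$-categories \cite{Cohn}. It has a zero object and is compactly generated \cite[Prop.~2.2]{TV}. We write $\Dg^\omega$ for its compact objects. The object $\uk$ is compact, and $\Map(\uk,\cA)$ is the space $\iota\cA$ of perfect $\cA$-modules and their equivalences \cite{Toen}, pointed by the zero module.

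An \emph{exact sequence} is a cofiber sequence $\cA\to\cB\to\cB/\cA$ in $\Dg$ whose first map is fully faithful. Equivalently, the third term is the idempotent completion of the Verdier quotient; see \cite[Thm.~4.11]{Keller}.

\begin{definition}
A functor $F:\Dg\to\cD$ is \emph{reduced} if $F(0)=0$, and \emph{finitary} if it preserves filtered colimits. It is \emph{localizing} if it is reduced and sends exact sequences to cofiber sequences.
\end{definition}

In \cite{Tabuada,CT}, finitarity is part of the definition of a localizing invariant. We keep the two conditions separate.

\subsection{The localizing motivator}\label{sub:mot}
Let $\cP$ be the $\infty$-category of functors $X:(\Dg^\omega)^\op\to\Spt$ with $X(0)=0$, and put
$$h:\Dg\too\cP\,,\qquad h(\cA)=\Sigma^\infty\Map(-,\cA)\,.$$
The functor $h$ is reduced and finitary. Colimits in $\cP$ are computed objectwise. For compact $\cB$ we have $\RHom(h(\cB),X)\simeq X(\cB)$, and these objects $h(\cB)$ generate $\cP$ under colimits and shifts.

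\begin{notation}\label{not:shriek}
By the universal property of presheaves \cite[Thm.~5.1.5.6]{HTT}, \cite[Cor.~1.4.4.5]{HA}, composition with $h$ identifies the colimit preserving functors $\cP\to\cD$ with the reduced functors $\Dg^\omega\to\cD$. For a reduced functor $F:\Dg\to\cD$, let
$$F_!:\cP\too\cD$$
be the colimit preserving functor corresponding to the restriction of $F$ to $\Dg^\omega$. The assignment $F\mapsto F_!$ is exact, and $h_!=\id$. We have $F_!h\simeq F$ on $\Dg^\omega$. If $F$ is finitary, this equivalence extends to all of $\Dg$, since both sides are then finitary \cite[Prop.~5.3.5.10]{HTT}.
\end{notation}

Tabuada \cite[\S10]{Tabuada} constructs $\Mloc$ as the left Bousfield localization of $\cP$ at the shifts of the maps
\begin{equation}\label{eq:relations}
\cone\big(h(\cA)\to h(\cB)\big)\too h(\cB/\cA)\,,
\end{equation}
for a certain small set of exact sequences; see Appendix~\ref{app}. We regard $\Mloc$ as the full subcategory of local objects of $\cP$. We write $L:\cP\to\Mloc$ for the left adjoint of the inclusion, so that $\Uloc=Lh$. The only property of the chosen set that we need is the following.

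\begin{theorem}[{\cite[Thm.~10.5]{Tabuada}}]\label{thm:tabuada}
The functor $\Uloc$ is localizing.
\end{theorem}

\subsection{$K$-theories}
Let $S_\bullet\cA$ be Waldhausen's simplicial object of $\Dg$. Thus $S_q\cA$ consists of the flags $x_1\to\dots\to x_q$ of perfect $\cA$-modules. The face $d_0$ divides by $x_1$, the other faces omit a term, $S_0\cA=0$ and $S_1\cA=\cA$. The inclusion of the $1$-skeleton gives a natural pointed map
$$u_\cA:\iota\cA\too\Omega|\iota S_\bullet\cA|\,.$$
Its target is the $K$-theory space of the Waldhausen category of cofibrant perfect $\cA$-modules; the two versions of $S_\bullet$ are compared in \cite[\S7.2]{BGT}.

The spaces $|\iota S_\bullet S_q\cA|$ are connected, so taking loops commutes with their realization in $q$ \cite[Thm.~12.3]{May}. Hence the maps $u_{S_q\cA}$ realize to
\begin{equation}\label{eq:structure}
|\iota S_\bullet\cA|\too\big|\,[q]\mapsto\Omega|\iota S_\bullet S_q\cA|\,\big|\simeq\Omega|\iota S_\bullet S_\bullet\cA|\,.
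\end{equation}
This is a structure map of Waldhausen's spectrum.

\begin{theorem}[{\cite[Prop.~1.5.3]{Waldhausen}}]\label{thm:waldhausen}
The map \eqref{eq:structure} is an equivalence.
\end{theorem}

\begin{theorem}[{\cite[Lemma~6, Thms.~8 and~9]{Schlichting}}]\label{thm:schlichting}
Non-connective $K$-theory $\bbK:\Dg\to\Spt$ is finitary and localizing, and there is a natural equivalence $\Omega^\infty\bbK(\cA)\simeq\Omega|\iota S_\bullet\cA|$.
\end{theorem}

\begin{notation}\label{not:cones}
Put $K=\tau_{\geq0}\bbK$, and let $\theta:\Sigma^\infty\iota\to K$ be adjoint to $u$. Define
$$G^+=\cone(\theta)\,,\qquad G^-=\cone(K\to\bbK)=\tau_{\leq-1}\bbK\,.$$
All these functors are reduced. They are also finitary, because $\uk$ is compact and truncations of spectra commute with filtered colimits.
\end{notation}

\section{Envelopes}\label{sec:envelopes}
This section contains the formal part of the proof. It does not involve $K$-theory.

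\subsection{Construction}

\begin{definition}\label{def:envelope}
An \emph{envelope} is a functor $\cE_\bullet$ from $\Dg$ to simplicial objects of $\Dg$, with $\cE_\bullet(0)=0$, together with a natural map $\cA\to\cE_\bullet(\cA)$ which is fully faithful in each degree. Here $\cA$ is viewed as a constant simplicial object.
\end{definition}

Fix an envelope. For a reduced functor $F:\Dg\to\cD$, put
$$TF(\cA)=\fib\Big(\,\big|F(\cE_\bullet\cA)\big|\too\big|F(\cE_\bullet\cA/\cA)\big|\,\Big)\,.$$
The functor $TF$ is again reduced. Applying $F$ to the exact sequences $\cA\to\cE_q\cA\to\cE_q\cA/\cA$ and realizing gives a map $\eta_F:F\to TF$, natural in $F$. We put
$$T^\infty F=\colim\big(F\xrightarrow{\ \eta_F\ }TF\xrightarrow{\ \eta_{TF}\ }T^2F\too\cdots\big)\,.$$

\begin{lemma}\label{lem:T}
Let $F:\Dg\to\cD$ be reduced.
\begin{itemize}
\item[(i)] If $\Phi:\cD\to\cD'$ preserves colimits, then $\Phi\circ T^\infty F\simeq T^\infty(\Phi\circ F)$, compatibly with the maps from $\Phi\circ F$.
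\item[(ii)] If $F$ is localizing, then $F\to T^\infty F$ is an equivalence.
\end{itemize}
\end{lemma}

\begin{proof}
The construction uses only colimits and fibers, and $\Phi$ preserves both. This proves (i). If $F$ is localizing, the cofiber sequences $F(\cA)\to F(\cE_q\cA)\to F(\cE_q\cA/\cA)$ realize to a cofiber sequence with first term $F(\cA)$. So $\eta_F$ is an equivalence. Then $TF$ is localizing too, and (ii) follows by induction.
\end{proof}

\subsection{Vanishing on motives}

\begin{proposition}\label{prop:vanishing}
Let $G:\Dg\to\Spt$ be reduced and finitary. If $T^\infty G=0$ for some envelope, then $G_!(X)=0$ for every $X\in\Mloc$.
\end{proposition}

\begin{proof}
Put $R=(T^\infty h)_!:\cP\to\cP$, and let $\rho:\id\to R$ be induced by $h\to T^\infty h$. Let $\cB$ be a compact dg category. By Lemma~\ref{lem:T}(i), the map $L\rho_{h(\cB)}$ is
$$\Uloc(\cB)\too(T^\infty\Uloc)(\cB)\,,$$
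which is an equivalence by Theorem~\ref{thm:tabuada} and Lemma~\ref{lem:T}(ii). Since $G$ is finitary, we have $G_!h\simeq G$ on all of $\Dg$. So Lemma~\ref{lem:T}(i) also gives
$$G_!R\,h(\cB)\simeq\big(T^\infty(G_!h)\big)(\cB)\simeq(T^\infty G)(\cB)=0\,.$$
The functors $L$, $LR$ and $G_!R$ preserve colimits, and the objects $h(\cB)$ generate $\cP$. Therefore $L\rho_X$ is an equivalence and $G_!RX=0$ for every $X\in\cP$.

Now let $X$ be local, and consider the commutative square
$$\xymatrix{
X\ar[r]^{\rho_X}\ar[d]_{\simeq}&RX\ar[d]\\
LX\ar[r]_{\simeq}&LRX\,.
}$$
It exhibits $X$ as a retract of $RX$. Hence $G_!(X)$ is a retract of $G_!RX=0$.
\end{proof}

\begin{remark}
The envelope need not be finitary, nor preserve compact objects or exact sequences. The functor $R$ preserves colimits by construction, and we compared it with $T^\infty h$ only on compact dg categories.
\end{remark}

\section{Non-connective $K$-theory}\label{sec:K}
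We now give one envelope for $G^+$ and one for $G^-$, and deduce the main theorem.

\subsection{Waldhausen's construction}
Let $S_{\bullet+1}\cA$ be the simplicial path object of $S_\bullet\cA$, obtained by shifting degrees and discarding the zeroth faces and degeneracies. The discarded faces form the second of the simplicial maps
$$\cA=S_1\cA\too S_{\bullet+1}\cA\xrightarrow{\ d_0\ }S_\bullet\cA\,.$$
The first map is the inclusion of the constant flags, and the composite factors through $S_0\cA=0$. In each degree, the kernel of $d_0$ consists of the constant flags, and $d_0$ has the fully faithful right adjoint
$$(z_1\to\dots\to z_q)\longmapsto(0\to z_1\to\dots\to z_q)\,.$$
So the sequence is exact in each degree. Thus $S_{\bullet+1}$ is an envelope, with quotient $S_\bullet$. Let $T_+$ be the associated operator.

The path object has an extra degeneracy, so $|F(S_{\bullet+1}\cA)|\simeq F(S_0\cA)=0$ for every reduced $F$. Hence $T_+F(\cA)\simeq\Omega|F(S_\bullet\cA)|$, and by induction
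\begin{equation}\label{eq:Tplus}
T_+^nF(\cA)\simeq\Omega^n\big|F(S^{(n)}_\bullet\cA)\big|\,,
\end{equation}
where $S^{(n)}_\bullet$ is the $n$-fold iterate of $S_\bullet$.

\begin{proposition}\label{prop:plus}
For $n\geq1$, the spectrum $T_+^nG^+(\cA)$ is $n$-connective. In particular $T_+^\infty G^+=0$.
\end{proposition}

\begin{proof}
Put $Y=|K(S_\bullet^{(n)}\cA)|$. A simplicial $m$-connective spectrum that vanishes in degree $0$ has an $(m+1)$-connective realization. Applying this in each of the $n$ directions shows that $Y$ is $n$-connective.

By Theorems~\ref{thm:waldhausen} and~\ref{thm:schlichting}, the map $u$ induces an equivalence $|\iota S_\bullet\cB|\to|\Omega^\infty K(S_\bullet\cB)|$ for every $\cB$. Let $\cB$ run through the terms of $S_\bullet^{(n-1)}\cA$ and realize. Since $\Omega^\infty$ commutes with realizations of connective spectra \cite[Prop.~1.4.3.9]{HA}, we obtain an equivalence
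$$|\iota S_\bullet^{(n)}\cA|\xrightarrow{\ \simeq\ }\Omega^\infty Y\,.$$
Its adjoint is the map $|\Sigma^\infty\iota S_\bullet^{(n)}\cA|\to Y$ induced by $\theta$. Therefore
$$\big|G^+(S_\bullet^{(n)}\cA)\big|\simeq\cone\big(\Sigma^\infty\Omega^\infty Y\to Y\big)\,.$$
By Freudenthal's suspension theorem, the counit $\Sigma^\infty\Omega^\infty Y\to Y$ is bijective on $\pi_i$ for $i<2n$. So its cone is $2n$-connective, and the first assertion follows from \eqref{eq:Tplus}. The second follows because homotopy groups commute with sequential colimits.
\end{proof}

\subsection{Schlichting's construction}
Let $\cF(\cA)$ consist of the $\aleph_1$-compact objects in the derived $\infty$-category of $\cA$. It is essentially small, stable, idempotent complete and $k$-linear, and it is functorial in $\cA$ by extension of scalars. It contains $\perf(\cA)$ as a full subcategory, and $\cF(0)=0$. So $\cF$, viewed as a constant simplicial object, is an envelope. Let $T_-$ be the associated operator.

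\begin{proposition}\label{prop:minus}
For $n\geq0$ we have $T_-^nG^-\simeq\tau_{\leq-n-1}\bbK$. In particular $T_-^\infty G^-=0$.
\end{proposition}

\begin{proof}
The endofunctor $\sigma:x\mapsto\bigoplus_{\mathbb N}x$ of $\cF(\cA)$ is $k$-linear and satisfies $\id\oplus\sigma\simeq\sigma$. Being localizing, $\bbK$ preserves finite products, so it sends direct sums of functors to sums of maps. Hence $\id+\bbK(\sigma)\simeq\bbK(\sigma)$, and $\bbK(\cF\cA)=0$; this is the Eilenberg swindle. By localization, $\bbK(\cF\cA/\cA)\simeq\Sigma\bbK(\cA)$ naturally in $\cA$. For every integer $m$ we therefore have natural equivalences
$$T_-(\tau_{\leq m}\bbK)(\cA)\simeq\fib\big(0\to\tau_{\leq m}\Sigma\bbK(\cA)\big)\simeq\tau_{\leq m-1}\bbK(\cA)\,.$$
The first assertion follows by induction. It shows that $\pi_iT_-^nG^-(\cA)=0$ for $n\geq-i$, which gives the second.
\end{proof}

\subsection{Co-representability in $\Mloc$}

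\begin{theorem}\label{thm:main}
The object $\Uloc(\uk)$ is compact in $\Mloc$, and there is an equivalence of spectra
$$\RHom\big(\Uloc(\uk),\,\Uloc(\cA)\big)\simeq\bbK(\cA)\,,$$
natural in the small dg category $\cA$.
\end{theorem}

\begin{proof}
Since $\bbK$ is finitary, we have $\bbK_!h\simeq\bbK$. Since it is localizing, $\bbK_!$ inverts the maps \eqref{eq:relations}. By the universal property of Bousfield localization \cite[Prop.~5.5.4.20]{HTT}, we get $\bbK_!\simeq\bbK_{\mathsf{loc}}\circ L$ for a colimit preserving functor $\bbK_{\mathsf{loc}}:\Mloc\to\Spt$. This functor agrees with $\bbK_!$ on local objects, and $\bbK_{\mathsf{loc}}\circ\Uloc\simeq\bbK$.

Evaluation at $\uk$ preserves colimits of $\cP$ and sends $h(\cA)$ to $\Sigma^\infty\iota\cA$, so it is the functor $(\Sigma^\infty\iota)_!$. For $X\in\Mloc$ we thus have natural maps
$$\RHom\big(\Uloc(\uk),X\big)\simeq X(\uk)\simeq(\Sigma^\infty\iota)_!(X)\too K_!(X)\too\bbK_!(X)\simeq\bbK_{\mathsf{loc}}(X)\,.$$
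The cones of the two arrows are $G^+_!(X)$ and $G^-_!(X)$. They vanish by Propositions~\ref{prop:vanishing}, \ref{prop:plus} and~\ref{prop:minus}. Hence
$$\RHom\big(\Uloc(\uk),-\big)\simeq\bbK_{\mathsf{loc}}\,.$$
The right-hand side preserves colimits, so $\Uloc(\uk)$ is compact. Evaluating at $\Uloc(\cA)$ gives the formula.
\end{proof}

Taking homotopy groups gives the following.

\begin{corollary}
For all $n\in\bbZ$, the group of morphisms $\Uloc(\uk)[n]\to\Uloc(\cA)$ in the triangulated category underlying $\Mloc$ is naturally isomorphic to $\bbK_n(\cA)$.
\end{corollary}

\section{Higher Chern characters}\label{sec:chern}
Write $\RNat$ for the spectrum of natural transformations between functors $\Dg\to\Spt$. It is small when the source is finitary, as such a functor is left Kan extended from $\Dg^\omega$.

\begin{theorem}\label{thm:chern}
Let $E:\Dg\to\Spt$ be localizing, but not necessarily finitary. Evaluation on the class of the $k$-module $k$ is an equivalence
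$$\RNat(\bbK,E)\xrightarrow{\ \simeq\ }E(\uk)\,.$$
\end{theorem}

\begin{proof}
Let $(G,T)$ be $(G^+,T_+)$ or $(G^-,T_-)$, and let $f:G\to E$ be a natural transformation. By naturality, the composite of $f$ with $E\to T^\infty E$ factors through $T^\infty G=0$. The map $E\to T^\infty E$ is an equivalence by Lemma~\ref{lem:T}(ii), so $f$ is null. The same holds for all shifts of $E$, whence $\RNat(G,E)=0$. It follows that
$$\RNat(\bbK,E)\simeq\RNat(K,E)\simeq\RNat(\Sigma^\infty\iota,E)\simeq E(\uk)\,,$$
where the last step is the Yoneda lemma for reduced functors.
\end{proof}

\begin{example}
Cyclic homology and negative cyclic homology are localizing \cite{KellerHC}. The standard generator of $HC_{2r}(k)$ yields Chern characters $\bbK_n(\cA)\to HC_{n+2r}(\cA)$, as in \cite{CT}. The unit of $HC^-_0(k)$ yields Chern characters $\bbK_n(\cA)\to HC^-_n(\cA)$, although $HC^-$ is not finitary.
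\end{example}

\appendix
\section{Grothendieck derivators}\label{app}
We check that Theorem~\ref{thm:main} is the same statement as \cite[Thm.~7.16]{CT}. A presentable $\infty$-category $\cC$ has a derivator, which sends a small category $I$ to the homotopy category of functors $I^\op\to\cC$. If $\cC$ underlies a combinatorial model category, this is the derivator of that model category. In particular, the derivator of $\Dg$ is $\HO(\dgcat)$.

Tabuada's motivator is the derivator of a left Bousfield localization of the model category of presheaves of spectra on $\dgcat_f$; see \cite[\S\S5--11]{Tabuada}, and \cite[\S1.4.2]{Blanc} for a summary. Here $\dgcat_f$ is the small category of finite dg cells, enlarged so as to be closed under the chosen resolutions. Three sets of maps are inverted.
\begin{itemize}
\item[(i)] The derived Morita equivalences in $\dgcat_f$. This gives the presheaves of spectra on the full subcategory of $\Dg$ spanned by $\dgcat_f$, and a dg category $\cA$ defines the presheaf $\Sigma^\infty_+\Map(-,\cA)$. The compact objects of $\Dg$ are the retracts of finite dg cells \cite[Prop.~2.2]{TV}, so these are also the presheaves on $\Dg^\omega$.
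\item[(ii)] The map from $0$ to the presheaf represented by the zero object of $\Dg$. This gives $\cP$ and the functor $h$.
\item[(iii)] The maps \eqref{eq:relations}. This gives $\Mloc$ and $\Uloc$ as in \S\ref{sub:mot}.
\end{itemize}

Finally, in \cite[Appendix~A]{CT} the functor $\RHom(X,-)$ of a triangulated derivator is defined as the right adjoint of the colimit preserving morphism from spectra that sends the sphere to $X$. For the derivator of a presentable stable $\infty$-category, this is the mapping spectrum. An object $X$ is compact in the triangulated category $\Mloc(e)$ exactly when $\RHom(X,-)$ preserves sums. So both assertions of \cite[Thm.~7.16]{CT} follow from Theorem~\ref{thm:main} by passing to homotopy categories.

\end{document}
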